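\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tot}{\mathfrak{s}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{Subexponential Coresets for Clustering Affine Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct coresets for $k$-\textsc{Means} and $k$-\textsc{Median} clustering of arbitrarily oriented $j$-dimensional affine subspaces of $\RR^d$. Such coresets were known for lines and for axis-parallel subspaces (points with missing values), and the general case was left open by Braverman, Jiang, Krauthgamer and Wu [NeurIPS 2021].

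For fixed $k$, and $n$ subspaces spanned by points with integer coordinates of magnitude at most $\Delta$, our coreset has size
$(j\log(d\Delta))^{\tilde O(\sqrt j)}\cdot\tilde O(\epsilon^{-2}\log n)$.
The construction time is near-linear in $nd$ and also subexponential in $j$. Without a bound on the precision, no nontrivial coreset exists even for $j=k=2$.

We obtain the same bounds for projective clustering, where points are fitted by $k$ affine subspaces of dimension $j$. All earlier worst-case coresets for this problem with $k\ge2$ have size at least exponential in $j$. Our proof adapts ideas developed for the log-rank conjecture to real vectors that spread over many scales.
\end{abstract}

\section{Introduction}

We study coresets for $k$-clustering when each data item is a \emph{$j$-flat}, i.e., a $j$-dimensional affine subspace of $\RR^d$. A flat describes a point that was observed only through $d-j$ linear measurements. The goal is to choose $k$ center points that minimize the sum of the distances, or squared distances, from each flat to its nearest center. This model of incomplete data is due to Gao, Langberg and Schulman~\cite{GLS08}. When the measurements are individual coordinates, the flats are axis-parallel and the problem is clustering with missing values.

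An $\epsilon$-coreset is a reweighted subset of the data that has the same cost, up to a factor $1\pm\epsilon$, for every choice of centers. Marom and Feldman~\cite{MF19} gave coresets for lines. Braverman, Jiang, Krauthgamer and Wu~\cite{BJKW21} gave coresets of size $(jk)^{O(\min\{j,k\})}(\epsilon^{-1}d\log n)^2$ for axis-parallel $j$-flats, and asked for coresets for general flats. Their method restricts the data to subsets of the coordinates, and general flats share no coordinate system.

The question is closely related to an older one. In \emph{projective clustering} the data items are points and the $k$ centers are $j$-flats. Har-Peled~\cite{Har04} showed that this problem has no small coresets for arbitrary real inputs. Edwards and Varadarajan~\cite{EV05} showed that, for the min-max objective, it does when the coordinates are bounded integers. Varadarajan and Xiao~\cite{VX12a,VX12b} extended this to sums of distances and to high ambient dimension; see also~\cite{FSS20}. The smallest bound that we know in the literature is $(j\log(d\Delta))^{O(jk)}\log n$ for constant $\epsilon$, stated by Tukan, Wu, Zhou, Braverman and Feldman~\cite{TWZBF22}. These constructions identify a center one direction at a time, and each direction multiplies the size. They are therefore exponential in $j$ already for $k=2$, whereas the axis-parallel bound is polynomial in $j$ for fixed $k$.

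\subsection{Our Results}

\paragraph{Coresets.}
Our main result gives coresets for general flats, and it breaks the exponential dependence on $j$ for projective clustering. We write $\tilde O(f)$ for $f\cdot\poly\log f$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Fix $k$. For $k$-\textsc{Means} or $k$-\textsc{Median} on $n$ flats of dimension $j$ spanned by points of $\{-\Delta,\dots,\Delta\}^d$, an $\epsilon$-coreset of size
\[
N=\Psi\cdot\tilde O(\epsilon^{-2}\log n),\qquad \Psi=(j\log(d\Delta))^{\tilde O(\sqrt j)},
\]
can be constructed with constant probability in time $\tilde O(ndj^2+\Psi n+N)$. The same holds for projective clustering of $n$ points of $\{-\Delta,\dots,\Delta\}^d$ by $k$ flats of dimension $j$.
\end{theorem}

The centers may have arbitrary real coordinates, and the error is purely multiplicative. If $d,\Delta\le\poly(n)$ and $\epsilon$ is fixed, the size is $n^{o(1)}$ for all $j\le(\log n)^{1.99}$. The earlier bound for projective clustering exceeds $n$ once $j$ is of order $\log n/\log\log n$.

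Some dependence on the precision cannot be avoided. The following is a dual form of the example in~\cite{Har04}.

\begin{theorem}\label{thm:lb}
For every $n$ there are $n$ planes in $\RR^3$, spanned by integer points with $O(n\log n)$-bit coordinates, such that every $\frac12$-coreset for clustering them with two centers contains all $n$ planes.
\end{theorem}

We do not determine the optimal dependence on $j$. The lower-bound construction of~\cite{BJKW21}, taken in dimension $j+k$, gives $\binom{j+k}{k}$, which is polynomial for fixed $k$. Section~\ref{sec:lb} shows that a polynomial version of our key lemma would imply the log-rank conjecture.

\paragraph{Mixed linear regression.}
Here the data are examples $(a_i,y_i)\in\RR^d\times\RR$, and the cost of $\beta_1,\dots,\beta_k\in\RR^d$ is $\sum_i\min_l|\ip{\beta_l}{a_i}-y_i|^z$.

\begin{corollary}\label{cor:mlr}
For fixed $k,z\ge1$, mixed linear regression on $n$ examples in $\{-\Delta,\dots,\Delta\}^{d+1}$ has an $\epsilon$-coreset of size $(d\log\Delta)^{\tilde O(\sqrt d)}\cdot\tilde O(\epsilon^{-2}\log n)$.
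\end{corollary}

For distinct Boolean examples and fixed $\epsilon$ this is $2^{\tilde O(\sqrt d)}$. In that case the bounds cited above are no better than keeping all examples.

\subsection{Technical Overview}

We use importance sampling~\cite{LS10,FL11}, so the main task is to bound the largest share of the cost that each item can have. A random projection reduces both problems to one question. Given vectors $a_v\in\RR^r$, where $r=j+2$, suppose that $k$ unknown slabs $\{a:|\ip{x_l}{a}|\le1\}$ cover almost all of them. Which vectors can lie far outside all $k$ slabs?

The key step finds a large subset of the data inside a \emph{single} slab, slightly widened, without knowing the slabs. Both the density of the subset and the success probability are $2^{-\tilde O(\sqrt r)}$. We find it by trying to \emph{escape} from the slabs. Put the data in near-isotropic position. If a widened slab does not contain half of the data, then its unit normal has correlation $\Omega(1/\sqrt r)$ with the data in root mean square, and much smaller correlation with the points inside the slab. Reweighting the data along a random Gaussian direction then makes the slab light with probability $2^{-\tilde O(\sqrt r)}$. The slabs cover the data, so they cannot all become light. At some moment one of them must therefore contain half of the reweighted data.

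The factor $\sqrt r$ arises as in Lovett's bound for the log-rank problem~\cite{Lov16}, particularly in its proof by Rothvoss~\cite{Rot14}; see also~\cite{BKS17}. Those arguments for Boolean matrices use the gap between $0$ and $1$. Our inner products have no such gap, and escaping from one slab can move the weight back into another. We handle this with $k$ nested levels of reweighting, in which a level is restarted only when a certain log-moment doubles.

One covered subset is then turned into information about all the data. For each slab we keep an ellipsoid that we have guessed to lie in it, and we measure in log-volume how far the data extends beyond this ellipsoid. If the new subset accounts for more than half of this quantity, we add it to the ellipsoid. Otherwise it is an easier instance, and we split it off. Either way the quantity is halved, so the recursion has depth $O(\log(j\log(d\Delta)))$. This follows the protocol of Nisan and Wigderson~\cite{NW95}, with a log-determinant in place of the rank.

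\subsection{Additional Related Work}

Approximation algorithms for clustering axis-parallel flats appear in~\cite{LS13,EFG21,CO21}, and the parameterized complexity of projective clustering is studied in~\cite{BFG26}. The cases $j=0$ and $k=1$ have coresets of polynomial size that is independent of $n$ and $d$; see~\cite{HHLX26} and~\cite{LMW26}, respectively, for recent bounds. To avoid a factor of $d$ in the coreset size we combine two known tools: random projections of flats~\cite{CW22}, and chaining as used for coresets in~\cite{CLSS22}.

\section{Preliminaries}

Throughout, $2\le j<d$ and $n,\Delta\ge2$. The integer $k\ge1$ and the real $z\ge1$ are fixed, and hidden constants may depend on them. Data sets are multisets. Running times count operations on real numbers, including exponentials and Gaussian samples. For a positive definite matrix $Q$ we write $\|x\|_Q^2=x^\top Qx$.

A \emph{grid point} is an element of $\{-\Delta,\dots,\Delta\}^d$. A \emph{grid $j$-flat} is the affine hull of $j+1$ affinely independent grid points.

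\begin{definition}[The two clustering problems]\label{def:problems}
In \emph{flat clustering}, the data set $X$ consists of grid $j$-flats and a center set $C$ consists of $k$ points of $\RR^d$. In \emph{projective clustering}, $X$ consists of grid points and $C$ consists of $k$ arbitrary $j$-flats. In both problems $\dist(v,C)=\min_{c\in C}\dist(v,c)$ is Euclidean distance, and
\[
\cost(X,C)=\sum_{v\in X}\dist^z(v,C).
\]
\end{definition}

\begin{definition}[$\epsilon$-Coreset]
A subset $S\subseteq X$ with weights $w:S\to\RR_+$ is an $\epsilon$-coreset if $\sum_{v\in S}w(v)\dist^z(v,C)\in(1\pm\epsilon)\cost(X,C)$ for every center set $C$.
\end{definition}

\section{Coresets}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $0<\epsilon<1/2$ and an instance $X$ of either problem in Definition~\ref{def:problems} with $|X|=n$, returns with probability at least $0.8$ an $\epsilon$-coreset of size
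\[
N=\tilde O(\Psi\,\epsilon^{-2}\log n),\qquad\text{where }\ \Psi=(j\log(d\Delta))^{O(\sqrt j\log^kj)}.
\]
Its running time is $\tilde O(ndj^2+\Psi n+N)$.
\end{theorem}

The \emph{sensitivity} of an item $v$ is $\sigma_v^\star=\sup_C\dist^z(v,C)/\cost(X,C)$, where $0/0=0$. Given positive scores $\sigma_v$ with sum $\tot$, \emph{importance sampling} draws $N$ independent items, choosing $v$ with probability $\sigma_v/\tot$, and gives each drawn copy of $v$ the weight $\tot/(N\sigma_v)$. We need the following two lemmas.

\begin{lemma}[Number of samples]\label{lem:sampling}
If $\sigma_v\ge\sigma_v^\star$ for all $v$ and $\tot\ge1$, then importance sampling with a suitable $N=\tilde O(\epsilon^{-2}j^2\tot)$ yields an $\epsilon$-coreset with probability at least $0.9$.
\end{lemma}

\begin{lemma}[Importance scores]\label{lem:scores}
In time $\tilde O(ndj^2+\Psi n)$ one can compute positive scores with $1\le\tot\le\Psi\log n$ such that, with probability at least $0.9$, $\sigma_v\ge\sigma^\star_v$ for all $v\in X$.
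\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the scores of Lemma~\ref{lem:scores} and sample as in Lemma~\ref{lem:sampling}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mlr}]
Apply the theorem to projective clustering of the points $(a_i,y_i,0)\in\RR^{d+2}$ with $j=d+1$. The distance from such a point to the hyperplane $\{(a,y,s):s=\theta(\ip{\beta_l}{a}-y)\}$ is $\theta\,|\ip{\beta_l}{a_i}-y_i|/\sqrt{1+\theta^2(1+\|\beta_l\|^2)}$. Divide the coreset inequalities by $\theta^z$ and let $\theta\downarrow0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sampling}: Sampling Without Dependence on $d$}

We use Warren's bound~\cite{War68,PR93}: any $m$ real polynomials of bounded degree in $s$ variables realize at most $(O(m))^s$ sign patterns in $\{-,0,+\}^m$.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Center sets of cost zero are preserved by every sample. For the others put
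\[
g_C(v)=\frac{\tot\cdot\dist^z(v,C)}{\sigma_v\cost(X,C)}\in[0,\tot].
\]
Each $g_C$ has mean $1$ under the sampling distribution. The error of the sample $v_1,\dots,v_N$ is $\mathcal E=\sup_C|\frac1N\sum_ig_C(v_i)-1|$. Assume $N\ge\tot$, fix the sample, and let $\psi_C=(\ln(1+g_C(v_i)))_{i\le N}$.

\emph{Packing bound.} Let $1/N\le\gamma\le1$, and let $\mathcal C$ be a family of center sets whose vectors $\psi_C$ are pairwise more than $\gamma$ apart in $\ell_\infty$. We claim that $\ln|\mathcal C|\le H/\gamma^2$, where $H=O(j^2\ln^2N)$.

Let $d'=j+O(\gamma^{-2}\ln N)$, and let $G$ be a $d'\times d$ matrix of independent centered Gaussians of variance $1/(d'-j)$. For a point $p$ and a $j$-flat $F$, the value $\dist^2(Gp,GF)$ is distributed as $\dist^2(p,F)\cdot\chi^2_{d'-j}/(d'-j)$. So for each $C$, with probability at least $1/2$, the map $G$ preserves all $Nk$ values $\dist^z(v_i,c)$ within a factor $e^{\pm\gamma/4}$. Fix a $G$ that does so for half of $\mathcal C$ and is injective on all the flats involved.

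Define $\psi'_C$ like $\psi_C$, but with projected distances in the numerator of $g_C$. On the chosen half of $\mathcal C$ these vectors are more than $\gamma/2$ apart. They are therefore distinguished by comparing their coordinates with the multiples of $\gamma/2$ in $[0,1+\ln(1+\tot)]$. Each comparison is decided by the signs of $k$ polynomials of degree at most $4$ in $O(jd')$ variables. The variables are $\cost(X,C)^{2/z}$ and the projected centers, where a flat is given by a point and an orthonormal basis. There are $O(N^3)$ polynomials, so Warren's bound gives $\ln|\mathcal C|=O(jd'\ln N)$, as claimed.

\emph{Chaining.} For $s=0,\dots,\lfloor\log_2N\rfloor$ take a maximal such family with $\gamma=2^{-s}$, and let $C_s$ be its member nearest to $C$. If $\|\psi_C-\psi_{C'}\|_\infty\le\gamma\le2$, then $|g_C-g_{C'}|\le4\gamma(1+g_C)$ on the sample. Moreover, for every $C$,
\[
\sum_i(1+g_C(v_i))\le N(2+\mathcal E),\qquad \sum_i(1+g_C(v_i))^2\le2\tot N(2+\mathcal E).
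\]
Write $g_C$ as the sum of $g_{C_0}$, the differences $g_{C_s}-g_{C_{s-1}}$, and a remainder. On the sample, the $s$-th term has Euclidean norm $O(2^{-s}\sqrt{\tot N(2+\mathcal E)})$ and ranges over at most $\exp(2H4^s)$ vectors. The remainder has $\ell_1$-norm $O(2+\mathcal E)$. Symmetrization, the maximal inequality for Rademacher sums, and Jensen's inequality give
\[
\EE\mathcal E\le O(\ln N)\sqrt{\frac{H\tot(2+\EE\mathcal E)}{N}}+O\Big(\frac{2+\EE\mathcal E}{N}\Big).
\]
If $N$ is at least a large constant times $\epsilon^{-2}H\tot\ln^2N$, then $\EE\mathcal E\le\epsilon/10$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scores}: Computing the Importance Scores}

We reduce both problems to the following one.

\begin{definition}[Linear instance]
A linear instance consists of vectors $a_v\in\ZZ^r$ with $\|a_v\|\le2^B$, where $r\ge2$ and $B\ge\log_2r$. A \emph{query} is a tuple $x=(x_1,\dots,x_k)$ of vectors in $\RR^r$. We put $f_v(x)=\min_l|\ip{x_l}{a_v}|$. The sensitivity of item $i$ is $\sup_xf_i(x)^z/\sum_vf_v(x)^z$.
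\end{definition}

The rest of the section uses the parameters
\begin{equation}\label{eq:params}
R=3+\tfrac12\log_2r,\quad T=(32R)^k\sqrt r\,\ln(4ek),\quad D=k\lceil5\log_2(rBT)\rceil,\quad K=e^{TD}.
\end{equation}
Thus $T\ge300$ and $K=(rB)^{O(\sqrt r\log^kr)}$.

\begin{definition}
In a linear instance with $n$ items, item $i$ is \emph{exposed} if some query $x$ has $f_i(x)=K^{16}$ while at most $n/K^{34}$ items $v$ have $f_v(x)>1$.
\end{definition}

An item $i$ that is not exposed has sensitivity at most $K^{16z+34}/n$. Indeed, scale any query with $f_i(x)>0$ so that $f_i(x)=K^{16}$; its total cost then exceeds $n/K^{34}$. The next lemma, proved in Section~\ref{sec:mark}, lets us locate the exposed items.

\begin{lemma}\label{lem:mark}
There is a randomized algorithm that, given a linear instance with $n$ items, runs in time $K^{O(1)}n\log(2n)$, always marks at most $n/K^{10}$ items, and marks each exposed item with probability at least $K^{-9}$.
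\end{lemma}

We obtain scores by repeatedly removing items of low sensitivity, as in~\cite{FS12}.

\begin{algorithm}[ht]
\caption{Scores for a linear instance with $n$ items}\label{alg:scores}
\begin{algorithmic}[1]
\State $U\gets$ the set of all items
\While{$U\ne\emptyset$}
\State run the algorithm of Lemma~\ref{lem:mark} on $U$ independently $\Theta(K^9\log n)$ times
\State $U'\gets$ the items marked in at least a $K^{-9}/2$ fraction of the runs
\State give each item of $U\setminus U'$ the score $K^{16z+34}/|U|$, and set $U\gets U'$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
\emph{Linear instances.} In Algorithm~\ref{alg:scores} we always have $|U'|\le2|U|/K\le|U|/2$. So the scores sum to $O(K^{16z+34}\log n)$, and the running time is $\tilde O(K^{O(1)}n)$. By Chernoff and union bounds, with probability at least $0.99$, in every iteration $U'$ contains all the items that are exposed in $U$. Removing items cannot decrease the sensitivity of the remaining ones. Hence in this event every score is at least the corresponding sensitivity.

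\emph{Projection.} Let $\tau=1/(8k(j+1)^{3/2})$ and $P=\lceil\sqrt{d(j+1)}/\tau\rceil$. Draw a $(j+1)\times d$ standard Gaussian matrix $G_0$, and round its entries to multiples of $1/P$. The resulting matrix $G$ satisfies $\|G-G_0\|\le\tau$.

Consider a $j$-flat $F$ and a point $p\notin F$. Let $u$ be the unit vector that points to $p$ from its projection on $F$. Let $A$ be the matrix whose columns are $u$ and an orthonormal basis of the direction space of $F$. Then $G_0A$ is a square standard Gaussian matrix. If its least singular value is at most $2\tau$, then one of its columns lies within $2\tau\sqrt{j+1}$ of the span of the others. Each such distance is the absolute value of a standard Gaussian, so this has probability at most $2\tau(j+1)^{3/2}=1/(4k)$. Otherwise $GF$ is a hyperplane of $\RR^{j+1}$ and
\begin{equation}\label{eq:proj}
\dist(Gp,GF)\ge\tau\dist(p,F).
\end{equation}
In the other direction, $\dist(Gp,GF)\le\|Gu\|\dist(p,F)$ always holds, and $\EE\|Gu\|^z=O(j^{z/2})$.

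Fix an item $v$ and a center set $C$ that attains at least half of $\sigma_v^\star$. With probability at least $1-\frac14-\frac14-\frac18=\frac38$, the following three events all occur:
\begin{itemize}
\item \eqref{eq:proj} holds, with $GF$ a hyperplane, between $v$ and each center;
\item the projected cost of $C$ is $O(j^{z/2})\cost(X,C)$;
\item $\|G_0\|_F^2\le8d(j+1)$.
\end{itemize}
The algorithm tests the last event, and assigns zero scores if it fails.

\emph{From the projection to a linear instance.} Let $r=j+2$. For projective clustering, represent a point $p$ by $a_p=(PGp,1)$. The distance from $Gp$ to a given hyperplane is then the absolute value of a linear form in $a_p$.

For flat clustering, give score zero to the flats whose images are not hyperplanes, and discard them. By Cramer's rule, each remaining $PGF$ has an integer equation $\ip hy=\beta$ with $\|(h,\beta)\|\le2^{B_0}$, where $B_0=O(j\log(d\Delta))$. Put $a_F=\lceil2^{B_0}/\|h\|\rceil\cdot(h,-\beta)$. Then $|\ip{(y,1)}{a_F}|$ is within a factor $2$ of $2^{B_0}\dist(y,PGF)$.

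In both cases we obtain a linear instance with $B=O(j\log(d\Delta))$. If the three events occur, the sensitivity of $v$ in this instance is at least $\sigma_v^\star/j^{O(1)}$. So with probability at least $0.99\cdot\frac38>\frac13$, Algorithm~\ref{alg:scores} gives $v$ at least this score.

Repeat the whole procedure $O(\log n)$ times. With probability at least $0.9$, every item succeeds in at least a sixth of the repetitions. Let $\sigma_v$ be $1/n$ plus a suitable factor $j^{O(1)}$ times the average score of $v$. Then $\sigma_v\ge\sigma^\star_v$ for all $v$. Since $j^{O(1)}K^{O(1)}\le\Psi$, the bounds on $\tot$ and on the running time follow.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mark}: Marking the Exposed Items}\label{sec:mark}

The following is our key lemma, proved in Section~\ref{sec:guess}. Put $\Gamma=\sqrt{2r}\,T$.

\begin{lemma}[A large subset in one slab]\label{lem:guess}
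There is a randomized algorithm \textsc{Guess} with the following guarantee. Its input is $0<\lambda\le1$ and a nonempty set $W$ of items with real vectors $a_v\in\RR^r$, $\|a_v\|\le2^B$. In time $|W|\poly(T,B,\log(2/\lambda))$ it outputs an index $l\in[k]$ and a set $V\subseteq W$ with $|V|\ge e^{-4T}|W|$.

Let $x$ be any query such that $\lambda\|x_{l'}\|^2\le1$ for all $l'$, and at most $e^{-4T}|W|$ items of $W$ have $f_v(x)>1$. Then with probability at least $e^{-8T}$ the output is \emph{correct for $x$}, meaning that $|\ip{x_l}{a_v}|\le\Gamma$ for all $v\in V$.
\end{lemma}

Set $m=n/K^{30}$ and $\lambda=K^{-32}2^{-4rB}$. For a set $W$ of items let $A_W=\frac1n\sum_{v\in W}a_va_v^\top$. Given positive definite matrices $Q_1,\dots,Q_k$, define
\[
c_l(W)=\log_2\frac{\det(Q_l+A_W)}{\det Q_l}.
\]
This quantity is nonnegative and increasing in $W$. We run Algorithm~\ref{alg:mark} on the whole instance, starting from $Q_1=\dots=Q_k=\lambda I$.

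\begin{algorithm}[ht]
\caption{\textsc{Mark}$(W;Q_1,\dots,Q_k)$}\label{alg:mark}
\begin{algorithmic}[1]
\Loop
\State \textbf{if} $|W|\le m$ \textbf{then} mark all of $W$ and \textbf{return}\label{line:small}
\State \textbf{if} $c_l(W)\le1$ for some $l$ \textbf{then} mark $\{v\in W:a_v^\top Q_l^{-1}a_v\ge n/m\}$ and \textbf{return}\label{line:base}
\State draw a batch of $\lceil8e^{8T}\ln(2n)\rceil$ independent outputs of \textsc{Guess}$(W,\lambda)$
\If{some output $(l,V)$ has $c_l(V)\le c_l(W)/2$}
\State for one such output, call \textsc{Mark}$(V;Q_1,\dots,Q_k)$ and set $W\gets W\setminus V$\label{line:split}
\Else
\State pick a uniformly random output $(l,V)$ from the batch\label{line:pick}
\State call \textsc{Mark}$(W\setminus V;Q_1,\dots,Q_l+A_V,\dots,Q_k)$ and \textbf{return}\label{line:grow}
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:mark}]
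\emph{Depth.} Initially, by~\eqref{eq:params},
\[
c_l(W)\le r\log_2(1+4^B/\lambda)\le r(7rB+47TD)\le(rBT)^5\le2^{D/k}.
\]
Each recursive call reduces one of the values $c_l$ by a factor of at least $2$, and increases none of them. For line~\ref{line:split} this is the tested condition. For line~\ref{line:grow}, the new value is exactly $c_l(W)-c_l(V)$. A call in which some $c_l$ is at most $1$ makes no further calls. Hence the recursion has depth at most $D$, where the first call has depth $0$.

\emph{Number of marked items.} If $c_l(W)\le1$ then $1+\tr(Q_l^{-1}A_W)\le\det(I+Q_l^{-1}A_W)\le2$, so $\sum_{v\in W}a_v^\top Q_l^{-1}a_v\le n$. Thus lines~\ref{line:small} and~\ref{line:base} each mark at most $\min\{m,|W|\}\le\sqrt{m|W|}$ items.

We claim that a call on $W$ at depth $D-h$, together with its descendants, marks at most $e^{5Th}\sqrt{m|W|}$ items. We have just shown this for $h=0$. For $h\ge1$, the set that remains after $s$ iterations of the loop has size at most $(1-e^{-4T})^s|W|$. Each iteration either marks items of this set directly or makes one call on a subset of it. The claim follows by induction from
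\[
\sum_{s\ge0}(1-e^{-4T})^{s/2}\le2e^{4T}\le e^{5T}.
\]
In total at most $K^5\sqrt{mn}=n/K^{10}$ items are marked.

\emph{A bounded witness.} Let $i$ be exposed, as witnessed by a query $x$. For each $l$ consider the polyhedron
\[
\big\{y:\ \ip y{a_i}=K^{16},\ \text{ and }|\ip y{a_v}|\le1\text{ for every $v$ with }|\ip{x_l}{a_v}|\le1\big\}.
\]
It contains a multiple of $x_l$, so it is nonempty. A minimal face of it is the solution set of at most $r$ independent equations with integer coefficients and right-hand sides of magnitude at most $K^{16}$. By Cramer's rule, this face contains a point of norm at most $\sqrt r\,r!\,2^{rB}K^{16}\le2^{2rB}K^{16}$. Replace $x_l$ by this point. The new query still witnesses that $i$ is exposed, and it has $\lambda\|x_l\|^2\le1$ for all $l$.

\emph{Probability of marking $i$.} Say that a call at depth $s$ is \emph{valid} if $i\in W$ and $\|x_l\|_{Q_l}^2\le1+s\Gamma^2$ for all $l$. The first call is valid. We show that a valid call, with probability at least $e^{-9T}$, either marks $i$ or passes it to a valid call. Since a call at depth $D$ stops at once, this gives the required bound $e^{-9TD}=K^{-9}$.

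Suppose the call stops in line~\ref{line:small} or~\ref{line:base} while $i\in W$. Then $i$ is marked with certainty. For line~\ref{line:base}, Cauchy--Schwarz and $1+D\Gamma^2\le K^2$ give
\[
a_i^\top Q_l^{-1}a_i\ge\frac{\ip{x_l}{a_i}^2}{\|x_l\|_{Q_l}^2}\ge K^{30}=\frac nm.
\]
If $i$ is passed on in line~\ref{line:split}, the new call is valid because the matrices are unchanged.

It remains to consider line~\ref{line:grow}. Whenever a batch is drawn we have $|W|>m$, so at most $n/K^{34}\le e^{-4T}|W|$ items have $f_v(x)>1$, and Lemma~\ref{lem:guess} applies. By a Chernoff bound, at least an $e^{-8T}/2$ fraction of the batch is correct for $x$, except with probability $1/(2n)$. The call itself draws at most $n$ batches. Therefore, with probability at least $e^{-8T}/4\ge e^{-9T}$, either line~\ref{line:pick} is never reached or it picks a correct output $(l,V)$. In the latter case $x_l^\top A_Vx_l\le\Gamma^2$, and $i\notin V$ because $K^{16}>\Gamma$. So if $i$ is still in $W$, the call in line~\ref{line:grow} is valid.

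\emph{Running time.} The calls at a given depth receive disjoint sets. Within a call on $W$, the sizes of the successive sets sum to at most $e^{4T}|W|$. The total time is thus $K^{O(1)}n\log(2n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:guess}: Finding a Large Subset in One Slab}\label{sec:guess}

The algorithm maintains a probability distribution $\nu$ on $W$, and alternates between normalizing the vectors and reweighting $\nu$.

\paragraph{Normalization.}
We shorten the longest vectors so that the distribution becomes nearly isotropic. Statements of this kind are well known~\cite{For02,DV04,CLM15}, and we prove the version that we need.

\begin{lemma}\label{lem:normalize}
Given $\nu$, one can compute in time $|W|\poly(r,B,\log(2/\lambda))$ a positive definite matrix $\Sigma$ such that, for $w_v=\min\{1,\,2r/(a_v^\top\Sigma^{-1}a_v)\}$,
\begin{equation}\label{eq:normalize}
\tfrac12\Sigma\preceq\lambda I+\EE_{v\sim\nu}[w_va_va_v^\top]\preceq\Sigma.
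\end{equation}
The set $V(\nu)=\{v\in W:a_v^\top\Sigma^{-1}a_v\le2r\}$ has $\nu$-measure at least $1/2$.
\end{lemma}

\begin{proof}
Denote the middle expression in~\eqref{eq:normalize} by $\Phi(\Sigma)$, with $w_v=1$ if $a_v=0$. The map $\Phi$ is monotone in the semidefinite order, and $\Phi(\Sigma_0)\preceq\Sigma_0$ for $\Sigma_0=\lambda I+\EE_\nu[a_va_v^\top]$. So the iterates of $\Phi$ from $\Sigma_0$ decrease. Each step at which~\eqref{eq:normalize} fails reduces the determinant by a factor of at least $2$. The determinant stays in $[\lambda^r,(\lambda+4^B)^r]$, so there are at most $r\log_2(1+4^B/\lambda)$ such steps. Finally,
$2r\cdot\nu(W\setminus V(\nu))\le\EE_\nu[w_va_v^\top\Sigma^{-1}a_v]\le r$.
\end{proof}

The \emph{normalized vectors} of $\nu$ are $b_v=\sqrt{w_v/(2r)}\,\Sigma^{-1/2}a_v$. They satisfy $\|b_v\|\le1$.

\paragraph{Random tilts.}
A \emph{tilt of strength $t$} draws $g\sim N(0,I_r)$ and replaces $\nu$ by the distribution $\nu'$ proportional to $\phi_g\cdot\nu$, where
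\[
\phi_g(v)=\exp\big(\sqrt t\ip g{b_v}-t\|b_v\|^2/2\big)\cdot\mathbf 1\big[\ip g{b_v}\le2\sqrt t\big].
\]
The next lemma says that, with probability $e^{-O(t)}$, a tilt imitates the exponential reweighting in any prescribed direction. This probability does not depend on the dimension.

\begin{lemma}\label{lem:tilt}
Let $t\ge5$, let $W_1,\dots,W_k\subseteq W$, and let $u$ be a unit vector with $Z:=\EE_\nu e^{t\ip u{b_v}}\ge1$. With probability at least $e^{-6t}$, the distribution $\nu'$ is well defined, $\nu'\le e^{3t}\nu$ pointwise, and
\begin{equation}\label{eq:tilt}
\nu'(W_l)\le\frac{4k}{Z}\,\EE_\nu\big[\mathbf 1_{W_l}(v)\,e^{t\ip u{b_v}}\big]\qquad\text{for all }l\in[k].
\end{equation}
\end{lemma}

When this event occurs we say that the tilt \emph{follows} $u$.

\begin{proof}
First draw $g$ from the shifted distribution $N(\sqrt t\,u,I_r)$. Completing the square gives
\[
\EE_g\phi_g(v)=e^{t\ip u{b_v}}\Pr_g\big[\ip{g+\sqrt t\,b_v}{b_v}\le2\sqrt t\big]\in\big[\tfrac12,1\big]\cdot e^{t\ip u{b_v}},
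\]
since the Gaussian inside the probability has mean at most $2\sqrt t$. Let $\pi_l=Z^{-1}\EE_\nu[\mathbf 1_{W_l}e^{t\ip u{b_v}}]$. If $\pi_l=0$ then $\nu(W_l)=0$, and~\eqref{eq:tilt} is trivial for this $l$. Define
\[
Y(g)=\EE_\nu\phi_g-\frac1{4k}\sum_{l:\,\pi_l>0}\frac{\EE_\nu[\mathbf 1_{W_l}\phi_g]}{\pi_l}.
\]
Then $\EE_gY\ge Z/2-Z/4\ge1/4$, and $Y\le\max_v\phi_g(v)\le e^{2t}$. So the event $Y\ge1/8$ has probability at least $e^{-2t}/8$. On this event $\EE_\nu\phi_g\ge1/8$, which gives $\nu'\le8e^{2t}\nu\le e^{3t}\nu$. Also each subtracted term is at most $\EE_\nu\phi_g$, which gives~\eqref{eq:tilt}.

The density of $N(\sqrt t\,u,I_r)$ with respect to $N(0,I_r)$ has second moment $e^t$. By Cauchy--Schwarz, the same event has probability at least $e^{-t}(e^{-2t}/8)^2\ge e^{-6t}$ under $N(0,I_r)$.
\end{proof}

\paragraph{The algorithm.}
We use the $k$ strengths
\[
t_h=(32R)^{h-1}\cdot16\sqrt r\,\ln(4ek),\qquad h=1,\dots,k,
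\]
so that $T=2Rt_k$. Algorithm~\ref{alg:guess} applies a random sequence of tilts. It returns the default answer $(1,W)$ if a tilt is undefined, if the total strength would exceed $T$, or if the set that it is about to return has fewer than $e^{-4T}|W|$ items.

\begin{algorithm}[ht]
\caption{\textsc{Guess}$(W,\lambda)$}\label{alg:guess}
\begin{algorithmic}[1]
\State $\nu\gets$ the uniform distribution on $W$
\Loop
\State compute $V(\nu)$ and the normalized vectors of $\nu$ by Lemma~\ref{lem:normalize}
\State draw $h$ uniformly from $\{0,1,\dots,k\}$
\State \textbf{if} $h=0$ \textbf{then} draw $l$ uniformly from $[k]$ and \textbf{return} $(l,V(\nu))$
\State apply to $\nu$ a tilt of strength $t_h$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
The bounds on $|V|$ and on the running time hold by construction. Fix a query $x$ as in the statement, and let $W_l=\{v\in W:|\ip{x_l}{a_v}|\le1\}$. We always apply Lemma~\ref{lem:tilt} with these sets.

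\emph{Captured slabs.} Say that $\nu$ \emph{captures} $l$ if its matrix $\Sigma$ satisfies $\|x_l\|_\Sigma\le T$. In this case $(l,V(\nu))$ is correct for $x$, by Cauchy--Schwarz. If $\nu$ does not capture $l$, let $u_l=\Sigma^{1/2}x_l/\|x_l\|_\Sigma$, so that $\ip{u_l}{b_v}=\sqrt{w_v/(2r)}\,\ip{x_l}{a_v}/\|x_l\|_\Sigma$. By~\eqref{eq:normalize},
\[
\EE_\nu[w_v\ip{x_l}{a_v}^2]\ge\tfrac12\|x_l\|_\Sigma^2-1\ge\tfrac14\|x_l\|_\Sigma^2.
\]
Consequently
\begin{equation}\label{eq:direction}
\EE_\nu\ip{u_l}{b_v}^2\ge\frac1{8r},\qquad\text{and}\qquad|\ip{u_l}{b_v}|\le\frac1T\ \text{ for }v\in W_l.
\end{equation}
Both $u_l$ and $b_v$ depend on the current $\nu$. For a set $J\subseteq[k]$ of size $h\ge1$, and a distribution $\nu$ that captures no index, define
\[
\Lambda_J(\nu)=\max_{l\in J,\ s=\pm1}\ \ln\EE_\nu e^{t_h\ip{su_l}{b_v}}.
\]
The function $y\mapsto\cosh\sqrt y$ is convex and increasing, so~\eqref{eq:direction} gives $\EE_\nu\cosh(t_h\ip{u_l}{b_v})\ge\frac12e^{t_h/\sqrt{8r}}$. Hence
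\begin{equation}\label{eq:range}
4\ln(4ek)\le\frac{t_h}{4\sqrt r}\le\Lambda_J(\nu)\le t_h.
\end{equation}

\emph{A guide.} We now describe a sequence of tilts that leads to a capture. It depends on $x$ and is used only in the analysis. Every tilt in it is assumed to follow its prescribed direction, and the sequence stops as soon as the current distribution captures some index.

The sequence is generated by a recursive procedure $\textsc{Escape}(J)$, started with $J=[k]$. For $J=\emptyset$ it does nothing. For $|J|=h\ge1$ it works in \emph{rounds}, each of the following form.
\begin{enumerate}
\item Record $\Lambda=\Lambda_J(\nu)$, and let $(l,s)$ attain the maximum.
\item Apply a tilt of strength $t_h$ that follows $su_l$.
\item Run $\textsc{Escape}(J\setminus\{l\})$. Before each tilt of that run, at any depth, test whether the current distribution has $\Lambda_J(\nu)>2\Lambda$. If it does, abandon the run and begin a new round. If the run finishes, then $\textsc{Escape}(J)$ finishes.
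\end{enumerate}
If the tests of several levels call for a new round at the same moment, the outermost level takes precedence. Thus every tilt actually performed within step~3 starts from a distribution with $\Lambda_J(\nu)\le2\Lambda$.

\emph{Total strength.} The value $\Lambda$ more than doubles from one round to the next. By~\eqref{eq:range} there are at most $1+\log_2(4\sqrt r)=R$ rounds. By induction on $h$, the strengths in a complete or partial run of $\textsc{Escape}(J)$ sum to at most $2Rt_h$. Indeed, step~3 contributes at most $2Rt_{h-1}=t_h/16$ per round, and nothing when $h=1$. In particular the whole sequence has total strength at most $T$.

\emph{A finished run makes its slabs light.} We claim that if $\textsc{Escape}(J)$ finishes, then at that moment $\nu(W_{l'})\le1/(2k)$ for all $l'\in J$. Consider its last round, with values $\Lambda$ and $l$. For $l'\ne l$ the claim holds by induction. For $l$ itself, \eqref{eq:tilt}, \eqref{eq:direction} and~\eqref{eq:range} show that just after step~2,
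\[
\nu(W_l)\le4k\,e^{1-\Lambda}\le e^{-3\Lambda/4}.
\]
Now consider a tilt within step~3, and write its strength as $\theta t_h$. Its direction $u$ is $\pm u_{l'}$ for some $l'\in J$, so $\EE_\nu e^{t_h\ip u{b_v}}\le e^{2\Lambda}$. Its value of $Z$ is at least $1$, by~\eqref{eq:range} for the level that performs it. Suppose that $\nu(W_l)\le e^{-\beta}$ before this tilt, where $\beta\le\Lambda$. By~\eqref{eq:tilt} and H\"older's inequality,
\[
\nu'(W_l)\le4k\,\nu(W_l)^{1-\theta}\big(\EE_\nu e^{t_h\ip u{b_v}}\big)^\theta\le4k\,e^{-\beta+3\theta\Lambda}\le e^{-\beta+4\theta\Lambda}.
\]
The last step uses $\theta\Lambda\ge\theta t_h/(4\sqrt r)\ge t_1/(4\sqrt r)\ge\ln(4k)$. The values $\theta$ within step~3 sum to at most $1/16$. So the round ends with $\nu(W_l)\le e^{-\Lambda/2}\le1/(2k)$, which proves the claim.

\emph{The guide ends in a capture.} Throughout the sequence, $\nu$ is at most $e^{3T}$ times the uniform distribution. Hence the items outside $W_1\cup\dots\cup W_k$ have measure at most $e^{-T}<1/2$. If $\textsc{Escape}([k])$ finished, the claim would give $\nu(W_1\cup\dots\cup W_k)\le1/2$, a contradiction. The sequence is finite, so it ends at a distribution $\nu$ that captures some index $l$. Since $\nu(V(\nu))\ge1/2$, we also have $|V(\nu)|\ge\frac12e^{-3T}|W|\ge e^{-4T}|W|$.

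\emph{Probability of following the guide.} Suppose the guide next asks for a tilt of strength $t$. Conditioned on the past, Algorithm~\ref{alg:guess} chooses this strength, and the tilt follows the required direction, with probability at least $e^{-6t}/(k+1)\ge e^{-7t}$. The strengths sum to at most $T$ along every possible sequence. By backward induction on the strength used so far, the algorithm follows the guide to its end with probability at least $e^{-7T}$. It then draws $h=0$ and the captured index with probability $1/(k(k+1))\ge e^{-T}$. In this event the default answer is not used, and the output is correct for $x$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We first show why Theorem~\ref{thm:main} assumes bounded precision.

\begin{theorem}[Restatement of Theorem~\ref{thm:lb}]
Let $j=k=2$, $d=3$ and $z\ge1$. For every $n$ there is an instance of flat clustering with $n$ items and $\Delta=(13n)^n$ in which every $\frac12$-coreset contains all the items.
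\end{theorem}

\begin{proof}
Let $M=13n$. For $i\in[n]$, let $F_i$ be the plane through the grid points $0$, $(M^n,0,-M^{n-i})$ and $(0,M^n,-M^{i-1})$. It has the normal vector $(M^{-i},M^{i-n-1},1)$, whose length $\rho_i$ lies in $[1,2]$. For the center set $C_i=\{(M^i,0,0),(0,M^{n+1-i},0)\}$ we have
\[
\dist(F_{i'},C_i)=M^{-|i-i'|}/\rho_{i'}.
\]
Put $\kappa_i=\dist^z(F_i,C_i)$. Every other plane has cost at most $2\kappa_i/M$ for $C_i$, so $\kappa_i\le\cost(X,C_i)\le2\kappa_i$. It follows that every weight in a $\frac12$-coreset is at most $3$. If such a coreset omitted $F_i$, its cost for $C_i$ would be at most $6n\kappa_i/M<\kappa_i/2$, a contradiction.
\end{proof}

\paragraph{Relation to the log-rank conjecture.}
Let $F$ be a Boolean matrix of rank $r-1$. Write $F_{uv}=\ip{y_u}{a_v}$ with vectors in $\RR^r$, where the last coordinate of every $a_v$ is $1$. Let $e_r$ be the last standard basis vector. For $k=2$, row $u$ defines the query $x_1=2\Gamma y_u$, $x_2=2\Gamma(e_r-y_u)$, which has $f_v(x)=0$ for every column $v$. An output $(l,V)$ is correct for this query exactly when row $u$ equals $l-1$ on all of $V$. Apply Lemma~\ref{lem:guess} with a sufficiently small $\lambda$ and average over the rows. This gives a monochromatic rectangle of density at least $e^{-12T}$, which is Lovett's bound~\cite{Lov16} up to logarithmic factors in the exponent.

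By~\cite{NW95}, a version of Lemma~\ref{lem:guess} with $T=\poly\log r$ would therefore imply the log-rank conjecture. This is an obstacle for our method only, and is not a lower bound on coreset size.

\section{Conclusion}

We have shown that for every fixed $k$, clustering $j$-flats and fitting $j$-flats to points both admit coresets whose size and construction time are subexponential in $j$. Two steps are responsible for this.
\begin{itemize}
\item If $k$ slabs cover a set of vectors, then random tilts of total strength $\tilde O(\sqrt j)$ can isolate a large subset of one widened slab.
\item Such a subset halves a log-determinant potential, either for itself or for the remaining data. So logarithmically many guesses suffice, and there is no need to guess each direction separately.
\end{itemize}

\paragraph{Future directions.}
The main remaining question is whether the size can be made polynomial in $j$ and $\log(nd\Delta)$, even for $k=2$. It would also be useful to replace the factor $\log^kj$ in the exponent by one that is polynomial in $k$ and $\log j$.

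\begin{thebibliography}{TWZBF22}\small

\bibitem[BFG+26]{BFG26} M.~Bentert, F.~V. Fomin, P.~A. Golovach, S.~Saha, S.~Seetharaman, and A.~Upasana. Line cover and related problems. In \emph{STACS}, 2026.

\bibitem[BJKW21]{BJKW21} V.~Braverman, S.~H.-C. Jiang, R.~Krauthgamer, and X.~Wu. Coresets for clustering with missing values. In \emph{NeurIPS}, 2021. arXiv:2106.16112.

\bibitem[BKS17]{BKS17} B.~Barak, P.~K. Kothari, and D.~Steurer. Quantum entanglement, sum of squares, and the log rank conjecture. In \emph{STOC}, 2017.

\bibitem[CLM+15]{CLM15} M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford. Uniform sampling for matrix approximation. In \emph{ITCS}, 2015.

\bibitem[CLSS22]{CLSS22} V.~Cohen-Addad, K.~G. Larsen, D.~Saulpic, and C.~Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. In \emph{STOC}, 2022.

\bibitem[CO21]{CO21} K.~Cho and E.~Oh. Linear-time approximation scheme for $k$-means clustering of affine subspaces. arXiv:2106.14176, 2021.

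\bibitem[CW22]{CW22} M.~Charikar and E.~Waingarten. The Johnson--Lindenstrauss lemma for clustering and subspace approximation: From coresets to dimension reduction. arXiv:2205.00371, 2022.

\bibitem[DV04]{DV04} J.~Dunagan and S.~Vempala. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. Syst. Sci.}, 68(2), 2004.

\bibitem[EFG+21]{EFG21} E.~Eiben, F.~V. Fomin, P.~A. Golovach, W.~Lochet, F.~Panolan, and K.~Simonov. EPTAS for $k$-means clustering of affine subspaces. In \emph{SODA}, 2021.

\bibitem[EV05]{EV05} M.~Edwards and K.~Varadarajan. No coreset, no cry: II. In \emph{FSTTCS}, 2005.

\bibitem[FL11]{FL11} D.~Feldman and M.~Langberg. A unified framework for approximating and clustering data. In \emph{STOC}, 2011.

\bibitem[For02]{For02} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. Syst. Sci.}, 65(4), 2002.

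\bibitem[FS12]{FS12} D.~Feldman and L.~J. Schulman. Data reduction for weighted and outlier-resistant clustering. In \emph{SODA}, 2012.

\bibitem[FSS20]{FSS20} D.~Feldman, M.~Schmidt, and C.~Sohler. Turning big data into tiny data: Constant-size coresets for $k$-means, PCA, and projective clustering. \emph{SIAM J. Comput.}, 49(3), 2020.

\bibitem[GLS08]{GLS08} J.~Gao, M.~Langberg, and L.~J. Schulman. Analysis of incomplete data and an intrinsic-dimension Helly theorem. \emph{Discrete Comput. Geom.}, 40(4), 2008.

\bibitem[Har04]{Har04} S.~Har-Peled. No, coreset, no cry. In \emph{FSTTCS}, 2004.

\bibitem[HHLX26]{HHLX26} J.~Hu, L.~Huang, J.~Li, and B.~Xu. Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics. arXiv:2610.34373, 2026.

\bibitem[LMW26]{LMW26} H.~Lin, V.~Mirrokni, and D.~P. Woodruff. Nearly optimal strong coresets for $\ell_p$ subspace approximation. arXiv:2608.26047, 2026.

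\bibitem[Lov16]{Lov16} S.~Lovett. Communication is bounded by root of rank. \emph{J. ACM}, 63(1), 2016.

\bibitem[LS10]{LS10} M.~Langberg and L.~J. Schulman. Universal $\epsilon$-approximators for integrals. In \emph{SODA}, 2010.

\bibitem[LS13]{LS13} E.~Lee and L.~J. Schulman. Clustering affine subspaces: Hardness and algorithms. In \emph{SODA}, 2013.

\bibitem[MF19]{MF19} Y.~Marom and D.~Feldman. $k$-Means clustering of lines for big data. In \emph{NeurIPS}, 2019.

\bibitem[NW95]{NW95} N.~Nisan and A.~Wigderson. On rank vs.\ communication complexity. \emph{Combinatorica}, 15(4), 1995.

\bibitem[PR93]{PR93} R.~Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. \emph{C. R. Acad. Sci. Paris}, 316, 1993.

\bibitem[Rot14]{Rot14} T.~Rothvoss. A direct proof for Lovett's bound on the communication complexity of low rank matrices. arXiv:1409.6366, 2014.

\bibitem[TWZBF22]{TWZBF22} M.~Tukan, X.~Wu, S.~Zhou, V.~Braverman, and D.~Feldman. New coresets for projective clustering and applications. In \emph{AISTATS}, 2022. arXiv:2203.04370.

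\bibitem[VX12a]{VX12a} K.~Varadarajan and X.~Xiao. A near-linear algorithm for projective clustering integer points. In \emph{SODA}, 2012.

\bibitem[VX12b]{VX12b} K.~Varadarajan and X.~Xiao. On the sensitivity of shape fitting problems. In \emph{FSTTCS}, 2012. arXiv:1209.4893.

\bibitem[War68]{War68} H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133, 1968.

\end{thebibliography}

\end{document}
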